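# Completing the Bridge Between Chiral Lagrangians and QCD Sum-Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fields of the generalized linear sigma model have been related to QCD currents by linear scale factors, fitted channel by channel without calculating the two-quark/four-quark correlator. We show that chiral symmetry allows one further term in this relation, quadratic in the two-quark nonet, and that it is large. We calculate the off-diagonal correlator for every four-quark current with the required chiral properties, through dimension five and including the order-$\alpha_s$ logarithm. At this order the scale factors follow in closed form, and their universality is an identity. The four-quark nonet couples to the scalar-diquark and colour-sextet currents in the ratio $\sqrt6:1$, whatever the resonance shapes, mixing angles and continuum threshold. We find $\Lambda=0.110$ GeV and $\Lambda'\approx0.27$ GeV. The four-quark current used in earlier analyses lies in a different chiral representation and fails the off-diagonal sum-rule.

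---

More scalar mesons are seen below 2 GeV than one quark–antiquark nonet can hold, and the lightest show the inverted mass ordering expected of four-quark states [1]. The generalized linear sigma model [2–4] describes this spectrum by mixing a two-quark and a four-quark chiral nonet, but it cannot tell how the four quarks are arranged in colour and spin. QCD sum-rules [5,6] are sensitive to that arrangement, but need a model of the spectrum.

Fariborz, Ho, Pokraka and Steele [7,8] joined the two approaches by taking each mesonic nonet to be proportional to a QCD current. They fitted the two scale factors, $\Lambda$ and $\Lambda'$, to Gaussian sum-rules for the $a_0$ system. Similar values were later found for the $K_0^*$ system [9], and the most recent analysis [10] adds refined resonance shapes. In all of this work the four-quark current is chosen in advance and universality is checked numerically. The off-diagonal correlator is regarded as an unknown four-loop quantity.

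Separately, Sugiyama et al. [11] (see also Ref. [12]) obtained an off-diagonal correlator from diagrams in which a quark pair annihilates into a condensate. They treated one current, built from scalar diquarks, subtracted its two-quark part, and analysed the result with a single pole. Their subtraction is the forerunner of the one used here.

This paper extends that calculation to all admissible currents, adds the radiative logarithm, and uses the result to solve for the bridge. The main results are Eqs. (7), (20), (21) and (23). They rest on three approximations:

1. The bridge is covariant under $U(3)_L\times U(3)_R$ and has no derivatives, as in Ref. [8]. It keeps the terms with the fewest quark lines, which is the ordering principle of the model itself [4].
2. The spectrum consists of the model's one-meson states and a QCD continuum above $s_0$.
3. Wilson coefficients are evaluated for massless quarks. The off-diagonal correlator is kept through dimension five, and the ratio $m_0^2$ of mixed to quark condensates is flavour independent.

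The model contains nonets $M=S+i\phi$ and $M'=S'+i\phi'$ with canonical kinetic terms. Both transform as $(3,\bar3)$, and under $U_A(1)$

$$M\to e^{2i\nu}M,\qquad M'\to e^{-4i\nu}M'. \tag{1}$$

Define $(\mathrm{adj}\,Y)_a^b=\frac12\epsilon_{aij}\epsilon^{bi'j'}Y_{i'}^iY_{j'}^j$. Apart from an anomaly term that affects only the isoscalar pseudoscalars, the potential is [4]

$$\begin{aligned}V={}&-c_2\mathrm{Tr}\,MM^\dagger+c_4\mathrm{Tr}\,(MM^\dagger)^2+d_2\mathrm{Tr}\,M'M'^\dagger\\&+2e_3\left[\mathrm{Tr}(M'\,\mathrm{adj}\,M)+\text{h.c.}\right]-2\,\mathrm{Tr}\,AS.\end{aligned} \tag{2}$$

The vacuum values are $\alpha_a=\langle S_a^a\rangle$ and $\beta_a=\langle S_a'^a\rangle$.

The two-quark QCD nonet is

$$(M_{\rm QCD})_a^b=2\,\bar q_R^{\,b}q_{La}. \tag{3}$$

A four-quark operator of axial charge $-4$ must have the form $\bar q_L\bar q_Lq_Rq_R$. To be a $(3,\bar3)$, it must be antisymmetric in both the quark and the antiquark flavours. With $r,p$ labelling the six colour-spin components of a Weyl field, it is therefore

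$$(M'_W)_a^b=2\,\epsilon_{aij}\epsilon^{bi'j'}\,W_{rp,r'p'}\,(\bar q^{\,i}_{Lr}\,q_{Ri'r'})(\bar q^{\,j}_{Lp}\,q_{Rj'p'}). \tag{4}$$

Fermi statistics restricts $W$ to the 21-dimensional symmetric colour-spin space of two quarks. This splits into colour-antitriplet spin-0 states (projector $P_3$, rank 3) and colour-sextet spin-1 states (projector $P_6$, rank 18). Colour and Lorentz invariance make $W$ a combination of $P_3$ and $P_6$. This two-dimensional family is known [2,3,13]. The scalar-diquark current is $W=P_3$. The molecular current is $W=1$, for which $M'_W=\mathrm{adj}\,M^\dagger_{\rm QCD}$.

The current used in Refs. [7–10], taken from Ref. [14], is not in this family. Its diquarks $q^TC\gamma_\mu q$ and $q^TC\gamma_\mu\gamma_5q$ pair a left-handed with a right-handed quark, so it has axial charge zero. It is also invariant under the centre of $SU(3)_L$, under which $M'$ acquires a phase. It therefore cannot be proportional to $M'$, even if $U_A(1)$ is disregarded.

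Let $E^N=\sigma^iT^A$, $N=1,\dots,24$, so that $\mathrm{tr}\,E^NE^{N'}=\delta^{NN'}$ and $E^NE^N=4$. On the symmetric space,

$$h\equiv E^N\otimes E^N=(T_1\!\cdot\!T_2)(\sigma_1\!\cdot\!\sigma_2)=2P_3+\tfrac13P_6. \tag{5}$$

The off-diagonal correlator will depend on the current only through

$$\kappa=\tfrac1{18}\mathrm{Tr}\,W,\qquad\lambda=\tfrac1{18}\mathrm{Tr}\,hW. \tag{6}$$

We call a current normalized if $\mathrm{Tr}\,W^2=18$. All normalized currents have the same free correlator.

We can now write down the bridge. Each quark line carries axial charge $\pm1$. The only two-line monomial of charge $2$ is $M$. The four-line monomials of charge $-4$ are $M'$ and $M^\dagger M^\dagger$. The latter decomposes as $(\bar6,6)\oplus(3,\bar3)$, and its $(3,\bar3)$ part is $\mathrm{adj}\,M^\dagger$. The most general relation is therefore

$$\boxed{M_{\rm QCD}=-ZM,\qquad M'_W=\Lambda'^5M'+kZ^2\,\mathrm{adj}\,M^\dagger,\qquad Z=\frac{\Lambda^3}{m_q}.} \tag{7}$$

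Here $m_q=(m_u+m_d)/2$, and both $\Lambda'^5$ and $k$ are linear in $W$. The relation of Refs. [7–10] is the case $k=0$. The new term cannot be absorbed into $M'$ without spoiling the canonical kinetic terms on which the mixing angles are based.

Matching the QCD mass term to the last term of (2) gives $Zm_a=2A_a$, so

$$\Lambda^3=2A_1,\qquad v_a\equiv-\langle\bar q_aq_a\rangle=Z\alpha_a. \tag{8}$$

This is the Gell-Mann–Oakes–Renner relation in the language of the model. It served as a check in Ref. [8], and here it fixes $\Lambda$.

Choose flavours $a\ne b$ and call the third flavour $c$. Thus $c=s$ for isotriplets, and $c=u$ or $d$ for isodoublets. Define

$$J_1=(M^\dagger_{\rm QCD})_a^b,\quad J_2=(M'_W)_a^b,\quad\Phi_1=(S-i\phi)_a^b,\quad\Phi_2=(S'+i\phi')_a^b. \tag{9}$$

To first order about the vacuum, $(\mathrm{adj}\,M^\dagger)_a^b=-\alpha_c\Phi_1$. The scale-factor matrix is therefore triangular:

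$$J_1=-Z\Phi_1,\qquad J_2-kv_cJ_1=\Lambda'^5\Phi_2. \tag{10}$$

The spectral matrix $H_{mn}(t)$ of $\frac12\langle\Phi_m\Phi_n^\dagger\rangle$ averages the scalar and pseudoscalar channels, with a relative minus sign in the off-diagonal element. Its lowest moments are

$$\int H_{mn}\,dt=\delta_{mn},\qquad\int t\,H_{mn}\,dt=X_{mn}. \tag{11}$$

The mass matrices of (2), given in Eqs. (18)–(21) of Ref. [4], yield

$$X_{11}=-2c_2+4c_4(\alpha_a^2+\alpha_b^2),\qquad X_{21}=-4e_3\alpha_c,\qquad X_{22}=2d_2. \tag{12}$$

On the QCD side we use the Euclidean correlators $\Pi_{mn}(x)=\frac12\langle J_m(0)J_n^\dagger(x)\rangle$. Every quark line from $0$ to $x$ conserves chirality. The zero-mode instanton terms needed in a purely scalar analysis [9] are therefore absent. Spectral functions follow from

$$\frac1{(x^2)^n}\ \longrightarrow\ \frac{\pi^2\,t^{n-2}}{4^{n-2}(n-1)!\,(n-2)!},\qquad n\ge2. \tag{13}$$

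The two-quark correlator is $\Pi_{11}=3/(\pi^4x^6)$ at lowest order. With $a_s=\alpha_s/\pi$, its known spectral function is [6,9]

$$\rho_{11}(t)=\frac{3t}{8\pi^2}\left[1+a_s\left(\frac{17}3-2\ln\frac t{\mu^2}\right)\right]+\frac{\langle\alpha_sG^2\rangle}{8\pi}\,\delta(t). \tag{14}$$

For the off-diagonal correlator, (4) gives

$$J_2=-8\,W_{rp,r'p'}\,(\bar q^{\,b}_{Lr}q_{Rar'})\,Y_{p'p},\qquad Y_{p'p}=\bar q^{\,c}_{Lp}q_{Rcp'}.$$

The product $J_2J_1^\dagger$ carries axial charge in flavour $c$ only. Massless perturbation theory conserves each flavour's axial charge, so $\Pi_{21}$ has no perturbative term at any loop order. Through dimension five, only the quark and mixed condensates of flavour $c$ can appear.

Write $\hat x=\gamma\cdot x$ and define $\Sigma$ by $(\gamma\cdot D)^2=D^2+\Sigma$. The equation of motion gives

$$\langle\bar q\Sigma q\rangle=-\langle\bar qD^2q\rangle=\tfrac12m_0^2\langle\bar qq\rangle.$$

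To first order in the field, the fixed-point-gauge propagator is [15]

$$\mathcal S(x,0)=-\mathcal S(0,x)=\frac1{2\pi^2x^4}\left[\hat x+\frac{x^2}8\{\hat x,\Sigma\}\right]. \tag{15}$$

The loop formed by flavours $a$ and $b$ is then

$$\mathcal S(0,x)\mathcal S(x,0)=-\frac1{4\pi^4x^6}\left[1+\tfrac14\left(x^2\Sigma+\hat x\Sigma\hat x\right)\right]. \tag{16}$$

In the right-handed block, $\hat x\Sigma\hat x$ contains only the part of the field strength whose duality is opposite to that of $Y$. It has no vacuum average with $Y$. Colour and rotational invariance require $\langle Y\rangle\propto1$ and $\langle\Sigma\otimes Y\rangle\propto h$. The coefficients follow from $\langle\mathrm{tr}\,Y\rangle=-v_c/2$ and $\langle\mathrm{tr}\,\Sigma Y\rangle=-m_0^2v_c/4$:

$$\langle Y\rangle=-\frac{v_c}{12},\qquad\langle\Sigma\otimes Y\rangle=-\frac{m_0^2v_c}{96}\,h. \tag{17}$$

The normalization of the loop is fixed by $\Pi_{11}$, in which it is traced over six components and multiplied by 2. Hence

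$$\Pi_{21}=-8\,\frac{\Pi_{11}}{12}\,\mathrm{Tr}\left[W\left\langle\left(1+\tfrac14x^2\Sigma\right)\otimes Y\right\rangle\right]=v_c\,\Pi_{11}\left(\kappa+\frac{\lambda\,m_0^2x^2}{32}\right). \tag{18}$$

For $W=P_3$ the spectral function is $v_c(2t+m_0^2)/(32\pi^2)$. This agrees with Eq. (A2) of Ref. [11], up to the overall sign convention for the current.

The order-$\alpha_s$ correction to the dimension-three term is a constant plus a logarithm, and the renormalization group determines the logarithm. Write $\mu\,dM'_W/d\mu=-(a_s/4)M'_{\gamma W}$.

All four fields in (4) are Weyl spinors of the same handedness. At one loop, $\gamma$ is thus a sum over pairs of $T_i\!\cdot\!T_j\,(g_0+g_1\,\sigma_i\!\cdot\!\sigma_j)$. Field renormalization is included in $g_0$, because $\sum_iT_i^2=-2\sum_{i<j}T_i\!\cdot\!T_j$ for a colour singlet. The scalar and tensor bilinears have $\gamma=-8$ and $8/3$, which fixes $g_0=0$ and $g_1=-2$. With $E_+^N=E^N\otimes1+1\otimes E^N$,

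$$\gamma W=-2\left(hW+Wh+E_+^NWE_+^N\right),\qquad E_+^NE_+^N=8+2h. \tag{19}$$

Since $E_+^N$ carries spin one, $P_3E_+^NP_3=0$. Taking traces then gives

$$\gamma P_3=-8P_3-4P_6,\qquad\gamma P_6=-24P_3-\tfrac{44}3P_6,$$

with the known eigenvalues $-\frac23(17\pm\sqrt{241})$ [16].

Equation (19) also gives $\mathrm{Tr}[(\gamma+16)W]=-8\,\mathrm{Tr}\,hW$. The ratio $R=\rho_{21}/(v_c\rho_{11})$ renormalizes like $M'_W$ divided by two scalar densities, so $\mu\,dR/d\mu=2a_s\lambda$. Combining this with (13) and (18),

$$\boxed{\rho_{21}=v_c\,R\,\rho_{11},\qquad R(t)=\kappa+a_sc_W+\lambda\left(\frac{m_0^2}{4t}-a_s\ln\frac t{\mu^2}\right).} \tag{20}$$

Products of correction terms lie beyond the accuracy of this formula. The scheme-dependent constant $c_W$ is not calculated here. It shifts $k$ but drops out of $\Lambda'$.

Both $t$-dependent terms in (20) carry the same factor $\lambda$, and this determines how $M'$ couples to four quarks. Suppose $\lambda=0$. Then $R$ is constant, and $J_2-Rv_cJ_1$ has a vanishing QCD spectral function with $J_1$. By (10), any sum-rule with weight $w(t)$ and any threshold reads

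$$\Lambda'^5\int wH_{21}\,dt=(k-R)\,v_cZ\int wH_{11}\,dt.$$

If the nonets mix, $H_{21}$ is not proportional to $H_{11}$. Two suitable weights then force $\Lambda'^5=0$. So the linear function $\Lambda'^5(W)$ vanishes wherever $\lambda(W)$ does, and must be proportional to it. For the normalized currents $\sqrt6P_3$ and $P_6$,

$$\boxed{\Lambda'^5(\text{scalar diquark}):\Lambda'^5(\text{sextet diquark})=\sqrt6:1.} \tag{21}$$

This holds for Gaussian, Laplace and finite-energy sum-rules alike. No mass, width, mixing angle or condensate value enters.

The normalized current that couples most strongly to $M'$ is therefore $W_*=3h/\sqrt7$. Its squared overlap with the scalar-diquark current is $6/7$. With the molecular current, which is not orthogonal to the diquark one, the squared overlap is $24/49$. These numbers describe couplings to local operators at the matching scale and are not Fock-space probabilities.

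To find the magnitudes we use the two lowest moments, which are what Gaussian sum-rules measure at large width [17]. Setting $\mu^2=s_0$ and using (10) and (11),

$$\begin{gathered}\int_0^{s_0}\rho_{11}\,dt=Z^2,\qquad\int_0^{s_0}(\rho_{21}-kv_c\rho_{11})\,dt=0,\\\int_0^{s_0}t\,(\rho_{21}-kv_c\rho_{11})\,dt=-Z\Lambda'^5X_{21}=4e_3v_c\Lambda'^5.\end{gathered} \tag{22}$$

Let a bar denote the average with weight $\rho_{11}/Z^2$. The last two equations become

$$k=\bar R,\qquad4e_3\Lambda'^5=Z^2\left(\overline{tR}-\bar t\,\bar R\right).$$

The $t$-dependent part of $R$ is already a first-order correction, so its averages may be taken with the leading weight $2t/s_0^2$:

$$\bar t=\tfrac23s_0,\qquad\overline{t^{-1}}=\frac2{s_0},\qquad\overline{\ln(t/s_0)}=-\tfrac12,\qquad\overline{t\ln(t/s_0)}=-\tfrac29s_0.$$

The solution is

$$\boxed{\Lambda'^5=\frac{\lambda\,\Lambda^6}{m_q^2}\,\frac{3m_0^2+4a_ss_0}{144\,(-e_3)},\qquad k=\kappa+\frac{\lambda m_0^2}{2s_0}+O(a_s),} \tag{23}$$

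and the threshold is fixed by

$$\frac{\Lambda^6}{m_q^2}=\frac{3s_0^2}{16\pi^2}\left(1+\frac{20}3a_s\right)+\frac{\langle\alpha_sG^2\rangle}{8\pi}. \tag{24}$$

No flavour label remains in (23) or (24). The condensate $v_c$ has cancelled against the factor $\alpha_c$ in the mesonic mixing term, so the isotriplet and isodoublet scale factors are identical at this order. This determination of $\Lambda'$ uses neither the four-quark diagonal correlator nor vacuum saturation of four-quark condensates.

The same cancellation occurs in the four-state $f_0$ system. There $-v_c$ is replaced by the derivative of $\mathrm{adj}$ at $\mathrm{diag}(v_1,v_2,v_3)$. This one matrix appears in the linearization of (7), in the contraction of a quark pair in (4), and in the mixing term of (2). Equation (23) thus solves the corresponding isoscalar sum-rules too. The anomaly prevents averaging with the pseudoscalars in this case, so that statement neglects direct instantons as well as gluonium.

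For numerical values we use Table IV of Ref. [4]:

$$\begin{gathered}A_1=6.66\times10^{-4},\quad e_3=-1.68,\quad c_2=0.162,\quad c_4=47.0,\quad d_2=0.630,\\\alpha_1=0.0606,\quad\alpha_3=0.0768,\quad\beta_1=0.0249,\end{gathered}$$

all in GeV units. The condensates are $m_0^2=0.8\ \mathrm{GeV}^2$ and $\langle\alpha_sG^2\rangle=0.07\ \mathrm{GeV}^4$, as in Ref. [9]. At $\mu=1.35$ GeV we take $\alpha_s=0.37$ and $m_q=3.9$ MeV.

Equations (8) and (24) give $\Lambda=0.110$ GeV, $Z=0.342\ \mathrm{GeV}^2$ and $s_0=1.83\ \mathrm{GeV}^2$, consistent with the choice of $\mu$. Table 1 follows from (23) by substitution.

| Current | $W$ | $\kappa$ | $\lambda$ | $k$ | $10^3\Lambda'^5$ | $\Lambda'$ |
|---|---|---|---|---|---|---|
| Scalar diquark | $\sqrt6P_3$ | 0.408 | 0.816 | 0.59 | 1.28 | 0.264 |
| Sextet diquark | $P_6$ | 1 | 0.333 | 1.07 | 0.52 | 0.221 |
| Molecular | $\sqrt{6/7}$ | 1.080 | 0.617 | 1.21 | 0.97 | 0.250 |
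| Most strongly coupled | $W_*$ | 0.756 | 0.882 | 0.95 | 1.39 | 0.268 |

*Table 1. Coefficients of the bridge (7) at $\mu=1.35$ GeV, in GeV units. The $O(a_s)$ constant in $k$ is omitted.*

The quadratic term has a coefficient of order one for all these currents. A linear bridge survives only along the single direction with $k=0$, approximately $W\propto P_3-0.22P_6$. The closeness of $\Lambda'$ to the value in Ref. [8] is not a test, because the operators differ.

The quadratic term also changes the comparison of vacuum values. Equation (7) gives

$$\langle(M'_W)_1^1\rangle=kv_2v_3+\Lambda'^5\beta_1,$$

and for $W_*$ the last term is only 6% of the total. Dividing the whole four-quark condensate by $\Lambda'^5$ therefore does not yield $\beta_1$. The scale ambiguity noted in Ref. [8] is also resolved: $\Lambda'^5$ and $kZ^2$ evolve according to (19), and $\beta_1$ is scale independent.

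The main sensitivities are as follows.

- Changing $m_0^2$ by $0.1\ \mathrm{GeV}^2$ changes $\Lambda'^5$ by 9%.
- The threshold is an effective value for the parity average and lies below the squared mass of the $a_0(1450)$. Varying it from $1.5$ to $3.1\ \mathrm{GeV}^2$ in (23), at fixed $Z$ and $a_s$, changes $\Lambda'^5$ by $-5\%$ to $+18\%$.
- Omitting the corrections to $\rho_{11}$ from the $\lambda$ terms of (20) is formally a higher-order change. It lowers $\Lambda'^5$ by 45%.
- Doubling or halving $\mu^2$ with (19), to first order, moves the overlap $6/7$ between $0.80$ and $0.93$.
- Equation (8) implies $v_3/v_1=1.27$, against the value $0.8$ adopted in Ref. [8]. Neglected strange-mass effects may therefore be sizeable.

We regard $\Lambda'^5$ as determined to about a factor of two, and hence $\Lambda'$ to about 15%.

Two further checks can be made. The first uses the three moments not imposed in (22). One is the first moment of $\rho_{11}$. The other two belong to the diagonal correlator of $J_2-kv_cJ_1$, whose annihilation terms cancel to first order if vacuum saturation is assumed.

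For a normalized current, four free lines give $4\Pi_{11}^2=36/(\pi^8x^{12})$. By (15), each line acquires a factor $1+(x^2\Sigma+\hat x\Sigma\hat x)/8$. The second-order term on a single line has zero vacuum average [15]. Each duality component of the field satisfies

$$\langle\Sigma^N\Sigma^{N'}\rangle=\frac{\pi}{12}\langle\alpha_sG^2\rangle\,\delta^{NN'}.$$

Summing over pairs of lines reproduces the operator (19) and gives the factor

$$1-\frac{\pi\gamma_W\langle\alpha_sG^2\rangle x^4}{768},\qquad\gamma_W=\frac{\mathrm{Tr}(W\,\gamma W)}{\mathrm{Tr}\,W^2}.$$

With $\gamma_W$ replaced by $-8$, this factor reproduces the last term of (14). Keeping only these two contributions, the subtracted four-quark spectral function is

$$\tilde\rho_{22}(t)=\frac{t^4-5\pi\gamma_W\langle\alpha_sG^2\rangle\,t^2}{20480\,\pi^6},\qquad\gamma_{W_*}=-\frac{332}{21}. \tag{25}$$

Its moments should equal $\Lambda'^{10}$ and $\Lambda'^{10}X_{22}$. We apply this to $W_*$, the current that $M'$ comes closest to saturating. The results are in Table 2.

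| Quantity | Unused sum-rule | Comparison |
|---|---|---|
| $10^3\Lambda'^5$ | 1.42 | 1.39, from (23) |
| $X_{22}$ | 1.39 | 1.26, from (12) |
| $X_{11}$ | 1.16 | 1.06 ($I=1$) and 1.48 ($I=\frac12$), from (12) |

*Table 2. Checks with no adjusted parameter, in GeV units.*

The first row amounts to a QCD estimate $e_3\approx-1.6$ GeV of the coupling that mixes the nonets, against the fitted $-1.68$ GeV. The gluon condensate supplies about 90% of the integral of (25), so the first two rows confirm only the overall size. Their close agreement is fortuitous.

The second check applies the off-diagonal sum-rule to the current of Ref. [8]. Contracting its strange pair leaves $-1.31\langle\bar ss\rangle$ times the two-quark current, where $1.31$ is that paper's own vacuum-saturation coefficient. At leading order its Gaussian sum-rules thus satisfy $G_{12}=-1.31\langle\bar ss\rangle G_{11}$.

With the scale factors and QCD vacuum estimates quoted there, the ratio of the $SS'$ and $SS$ sum-rules is

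$$-\frac{\langle S'^1_1\rangle}{\langle S_1^1\rangle}\approx-\frac{0.08}{0.067}\approx-1.2$$

for every $\hat s$ and $s_0$. For narrow resonances, the linear bridge instead requires this ratio to be

$$\frac{\sin\theta_a\cos\theta_a\,(w_2-w_1)}{w_1\cos^2\theta_a+w_2\sin^2\theta_a},\qquad w_i=e^{-(\hat s-m_i^2)^2/4\tau}. \tag{26}$$

Take $\cos\theta_a=0.493$, $\tau=3\ \mathrm{GeV}^4$ and masses $0.984$ and $1.474$ GeV. Then (26) runs from $-0.15$ at $\hat s=0$ to $+0.11$ at $\hat s=3\ \mathrm{GeV}^2$. The earlier bridge thus misses this sum-rule by a factor of about eight or more, and has the wrong sign over half the range. Using only diagonal sum-rules, as in Ref. [10], does not remove the conflict, because (26) follows from the same operator relation.

To summarize, the bridge between the generalized linear sigma model and QCD contains a quadratic term that makes the scale-factor matrix triangular. With that term and currents in the correct chiral representation, the off-diagonal correlator gives the scale factors in closed form and independently of flavour channel. It also shows that the four-quark nonet couples mainly to scalar diquarks, which the chiral Lagrangian alone cannot decide. Radiative corrections to the mixed-condensate term and explicit strange-mass effects remain to be calculated.
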